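# A short proof of the mutual information formula for LDGM codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Brand and Jaafari gave a variational formula for the mutual information of planted factor graphs with prescribed variable degrees. It includes the formula conjectured by Montanari for low-density generator matrix (LDGM) codes. We give a short, self-contained proof. Both bounds follow from one lemma, applied directly in the configuration model, about attaching a small network to a few unused sockets. Beyond elementary probability, we use only basic properties of entropy and Pinsker's inequality. The proof covers every degree distribution with finite mean.

## 1. Introduction

### 1.1 The theorem

Fix k ≥ 1 and a set Ω of q ≥ 2 spins, with uniform distribution u. Let $\mathcal P_*$ be the set of probability measures on the simplex $\mathcal P(\Omega)$ whose mean is u. Put $\Lambda(x)=x\ln x$, with $\Lambda(0)=0$.

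Let $\psi:\Omega^k\to[0,\infty)$ be a random function whose law p has finite support. We assume throughout:

**SYM.** There is $\xi>0$ such that $\mathbb E\psi(\tau)=\xi$ for all $\tau\in\Omega^k$.

With ψ and $\mu_j\sim\pi_j$ all independent, define

$$c(\pi_1,\dots,\pi_k)=\frac1\xi\,\mathbb E\Lambda\Big(\sum_{\tau}\psi(\tau)\prod_{j=1}^k\mu_j(\tau_j)\Big),\qquad \kappa=\frac1{\xi q^k}\sum_\tau\mathbb E\Lambda(\psi(\tau)),$$

and write $c(\pi)=c(\pi,\dots,\pi)$. The second hypothesis of [5] is:

**POS.** $c(\pi)+(k-1)c(\pi')\ge k\,c(\pi,\pi',\dots,\pi')$ for all $\pi,\pi'\in\mathcal P_*$.

**The model.** Given degrees $\mathbf d=(d_1,\dots,d_n)$, give variable v exactly $d_v$ *sockets*. List all sockets in uniformly random order. Cut the list into consecutive k-tuples, called *checks*, and ignore a final incomplete tuple. This is the configuration model $G(\mathbf d)$.

Independently draw $\sigma\in\Omega^n$ uniformly. Each check $(v_1,\dots,v_k)$ then independently receives the label ψ with probability $p(\psi)\psi(\sigma_{v_1},\dots,\sigma_{v_k})/\xi$. Call the labelled graph $G^*$.

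Let D be a law on $\{0,1,2,\dots\}$ with finite mean $\bar d$, and let $\gamma\sim D$. The degrees may be random. We assume that their empirical law $D_n$ satisfies $\mathbb E\operatorname{dist}(D_n,D)\to0$, where

$$\operatorname{dist}(D,D')=\sum_{j\ge1}\big|D([j,\infty))-D'([j,\infty))\big|.$$

This covers both exact proportions, $D_n=D$, and i.i.d. degrees.

Finally, let $\psi_i\sim p$, $\mu_{ij}\sim\pi$ and uniform $h_i\in[k]$ be independent, and set

$$Z_d=\sum_{\omega\in\Omega}\prod_{i=1}^d\ \sum_{\tau:\,\tau_{h_i}=\omega}\psi_i(\tau)\prod_{j\ne h_i}\mu_{ij}(\tau_j),$$

$$\mathcal B(D,\pi)=\frac1q\,\mathbb E\big[\xi^{-\gamma}\Lambda(Z_\gamma)\big]-\frac{k-1}{k}\,\bar d\,c(\pi).$$

**Theorem 1** (cf. [5, Theorem 2.1]). *Assume SYM. Assume also POS or, more generally, that $\pi\mapsto c(\pi)$ is convex on $\mathcal P_*$. Then*

$$\lim_{n\to\infty}\frac1nI(\sigma;G^*)=\ln q+\frac{\bar d}{k}\,\kappa-\sup_{\pi\in\mathcal P_*}\mathcal B(D,\pi).$$

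For $\Omega=\{\pm1\}$, the graph defines an LDGM code. The codeword X has one bit $\sigma_{v_1}\cdots\sigma_{v_k}$ for each check, and is uniformly distributed on the code. Let Y be X with each bit flipped independently with probability η.

**Corollary 2** (cf. [5, Theorem 1.1]). *For every k ≥ 1 and $\eta\in[0,1]$,*

$$\lim_{n\to\infty}\frac1nI(X;Y\mid G(\mathbf d))=\ln2+\frac{\bar d}{k}\big(\ln2+\Lambda(\eta)+\Lambda(1-\eta)\big)-\sup_\pi\mathcal L(\pi).$$

*Here π ranges over the laws on $[-1,1]$ with mean zero, and*

$$\mathcal L(\pi)=\frac12\,\mathbb E\Lambda\Big(\sum_{\omega=\pm1}\prod_{a=1}^{\gamma}\Big(1+\omega J_a\prod_{j=1}^{k-1}\theta_{aj}\Big)\Big)-\frac{k-1}{k}\,\bar d\;\mathbb E\Lambda\Big(1+J_0\prod_{j=1}^k\theta_{0j}\Big),$$

*with $\theta_{aj}\sim\pi$, $J_a$ uniform on $\pm(1-2\eta)$, and γ all independent.*

The printed Theorem 1.1 of [5] has $J=1-2\,\mathrm{Be}(\eta)$ and the coefficient $\bar d/(2k)$. Both are misprints, as we verify in Section 6. Corollary 2 is what Theorem 2.1 of [5] gives for the weights used there.

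### 1.2 Previous proofs

Montanari [13] proved the upper bound on the mutual information for even k and conjectured that it is tight. Abbe and Montanari [1] proved that the limit exists for even k and Poisson degrees. Coja-Oghlan, Krzakala, Perkins and Zdeborová [8] proved the formula for Poisson degrees and all k.

Van den Brand and Jaafari [5] treated prescribed bounded degrees and weights in (0,2). They approximate the graph by a two-parameter multi-Poisson ensemble and couple it to the configuration model. They then carry out a continuous interpolation layer by layer, and a separate multi-stage cavity coupling. Their proof also imports several lemmas from [8].

Coja-Oghlan, Hahn-Klimroth, Loick, Müller, Panagiotou and Pasch [7] gave another proof for LDGM codes. Their general theorem has different symmetry hypotheses and assumes $2+\varepsilon$ moments of the degrees. It allows random check degrees and graphs correlated with the spins. It follows the strategy of [8], with what its authors call "delicate coupling arguments".

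Barbier, Chan and Macris [3] developed adaptive interpolation as a simpler route. Their result is for Poisson degrees and the erasure channel.

### 1.3 What is new

The contribution is the proof. It rests on three simplifications.

1. **One lemma gives both bounds.** We set aside a reservoir of sockets, of size independent of n, and reveal the spins of some of them. Exchangeability then determines the effect of any bounded local modification (Lemma 4).
2. **The cavity coupling is the Fisher–Yates shuffle.** We insert a block of variables with the correct degree proportions into the socket list. The Bethe functional appears directly as the increment.
3. **We work with mutual information throughout.** The chain rule replaces the partition function computations.

No Poisson approximation, continuous interpolation, Nishimori identity, replica expansion or contiguity argument is needed. We use no result of [5], [7] or [8]. As by-products, weights may vanish and the degrees need only a finite mean. We do not treat the graphs correlated with the spins that [7] also covers.

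The underlying ideas have well-known sources. Interpolation comes from [11, 12, 13], and its discrete form with unmatched sockets from [4, 16]. Telescoping in the system size is the Aizenman–Sims–Starr scheme [2], which [9] applies to regular graphs using a few unmatched sockets. Decorrelation by revealing spins, or *pinning*, comes from [14, 15, 8]. Our entropy computation for it is like that in [6], and the sampling step is the argument of [10]. We prove what we need from these sources.

## 2. The formula counts stars minus checks

Fix any channel $W(y\mid\tau)$ from $\Omega^k$ to a finite set. A *network* G consists of finitely many variables, each with a prior in $\mathcal P(\Omega)$, and finitely many checks. A check is an ordered k-tuple of variables, with repetitions allowed. Its k positions are called *slots*.

The spins $\sigma_v$ are drawn independently from their priors. Each check independently passes its k spins through W. Let Y be the vector of outputs, and put

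$$I(G)=I(\sigma;Y).$$

For a random network, $I(G)$ is computed with G held fixed, priors included. Clearly I is additive over disjoint unions. By the chain rule,

$$\text{adding a check, on old or new variables, increases } I \text{ by an amount in }[0,k\ln q].\tag{1}$$

A *π-arm* at a variable v is a check that contains v in a uniformly random slot. Its other slots hold k−1 new variables, whose priors are drawn independently from π. For $\pi\in\mathcal P_*$ define:

- $C(\pi)$, the expected information of one check on k distinct variables with independent priors drawn from π;
- $S_d(\pi)$, the expected information of a *star*, which is a variable with uniform prior carrying d independent π-arms.

Set

$$\Phi_D(\pi)=\mathbb E S_\gamma(\pi)-\frac{k-1}{k}\,\bar d\,C(\pi).$$

Give all variables of $G(\mathbf d)$ the uniform prior, and let $M(\mathbf d)$ be the average of $I(G(\mathbf d))$ over the order of the sockets.

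**Theorem 3.** *If C is concave on $\mathcal P_*$ and $\mathbb E\operatorname{dist}(D_n,D)\to0$, then*

$$\lim_{n\to\infty}\frac1n\,\mathbb E M(\mathbf d)=\inf_{\pi\in\mathcal P_*}\Phi_D(\pi).$$

We prove this in Sections 3–5. First we deduce the results of Section 1.

**Proof of Theorem 1.** Take $W(\psi\mid\tau)=p(\psi)\psi(\tau)/\xi$, which is a channel by SYM. The unlabelled graph is independent of σ, so $I(\sigma;G^*)=\mathbb EM(\mathbf d)$.

Suppose an input z has law λ, and that given z the output y has density $w_y(z)/a$ with respect to a reference law P, where a is a constant. By the definition of mutual information,

$$I(z;y)=\frac1a\,\mathbb E_{y\sim P}\Big[\sum_z\lambda(z)\Lambda(w_y(z))-\Lambda\Big(\sum_z\lambda(z)w_y(z)\Big)\Big].$$

For a single check take $P=p$, $w=\psi$ and $a=\xi$. Averaging over the priors, which have mean u, gives

$$C(\pi)=\kappa-c(\pi).$$

For a star take $P=p^{\otimes d}$, $w=\prod_i\psi_i$ and $a=\xi^d$. By SYM, each arm contributes κ to the average of the first term. In the second term, $\sum_z\lambda(z)w_y(z)=Z_d/q$, which has mean $\xi^d$. Hence

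$$S_d(\pi)=d\kappa+\ln q-q^{-1}\xi^{-d}\,\mathbb E\Lambda(Z_d).$$

It follows that $\Phi_D(\pi)=\ln q+\bar d\kappa/k-\mathcal B(D,\pi)$.

Under POS,

$$c(\pi)=\max_{\pi'\in\mathcal P_*}\big[k\,c(\pi,\pi',\dots,\pi')-(k-1)c(\pi')\big],$$

with the maximum attained at $\pi'=\pi$. Each bracket is affine in π, so c is convex. Thus C is concave, and Theorem 3 applies. ∎

**Proof of Corollary 2.** Apply the same computation with P uniform on $y\in\{\pm1\}$ and $\psi_y(\tau)=1+y(1-2\eta)\prod_j\tau_j$. The channel $W(y\mid\tau)=\psi_y(\tau)/2$ outputs a noisy parity, and $I(\sigma;Y)=I(X;Y)$ for every graph. Here $\xi=1$ and $\kappa=\ln2+\Lambda(\eta)+\Lambda(1-\eta)$. Identifying a prior with its mean θ turns $\mathcal B$ into $\mathcal L$.

For $|x|\le1$ we have $\frac12(\Lambda(1+x)+\Lambda(1-x))=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}$. Therefore

$$c(\pi)=\sum_{j\ge1}\frac{(1-2\eta)^{2j}}{2j(2j-1)}\Big(\int\theta^{2j}\,d\pi\Big)^k.$$

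This is convex in π, because $x^k$ is convex on $[0,\infty)$. ∎

## 3. The gluing lemma

Fix an integer R ≥ 1. A *reservoir* for a network G is a list $x_1,\dots,x_{2R}$ of its variables. Define the *pinned information*

$$\tilde I(G)=\frac1R\sum_{T=0}^{R-1}I(\sigma;\,Y,\sigma_{x_1},\dots,\sigma_{x_T}).$$

A spin carries at most ln q nats, so

$$0\le\tilde I(G)-I(G)\le R\ln q.\tag{2}$$

A *gadget* A is a random network of bounded size with K distinguished variables, its *ports*, whose priors are left unspecified. Let $I_A(\rho)$ be its expected information when the priors of the ports are drawn independently from ρ.

Given a list $x=(x_1,\dots,x_{2R+K})$ of variables of G, use the first 2R entries as the reservoir. Write $G+A$ for the network obtained by sampling A independently and identifying its ports with the last K entries. These entries keep their priors from G.

**Lemma 4.** *Let $(G,x)$ be random, and suppose that:*

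*(i) every $x_i$ has the uniform prior, and no variable occurs more than Δ times in x;*

*(ii) given G, the list x is exchangeable.*

*Then there is a random $\rho\in\mathcal P_*$ such that, for every gadget A with K ports,*

$$\big|\mathbb E\tilde I(G+A)-\mathbb E\tilde I(G)-\mathbb E I_A(\rho)\big|\le\varepsilon_A(R).$$

*The error $\varepsilon_A(R)$ depends only on W, Δ, R and the law of A, and tends to 0 as $R\to\infty$.*

The same ρ serves all gadgets. It may be random, and we never need to know its law.

**Proof.** Put $s_i=\sigma_{x_i}$, and let $\mathbf s=(s_{2R+1},\dots,s_{2R+K})$ be the port spins. Let T be independent and uniform on $\{0,\dots,R-1\}$, and put $V=(Y,s_1,\dots,s_T)$. Let ν and $\nu_i$ be the conditional laws of $\mathbf s$ and $s_i$ given $(G,x,T,V)$.

Let σ′ denote the non-port spins of A, and Y′ its outputs. Hold G, x, T and A fixed. Then σ′ is independent of $(\sigma,V)$, and Y′ is generated from $(\mathbf s,\sigma')$ with fresh noise. The chain rule gives

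$$I(\sigma,\sigma';V,Y')=I(\sigma;V)+I(\mathbf s,\sigma';Y'\mid V).$$

For $\lambda\in\mathcal P(\Omega^K)$, let $f(\lambda)$ be the expected information of A when its port spins have joint law λ and are independent of σ′. Averaging the last display gives

$$\mathbb E\tilde I(G+A)-\mathbb E\tilde I(G)=\mathbb Ef(\nu).$$

Also, $I_A(\rho)$ is the mean of $f(\mu_1\otimes\dots\otimes\mu_K)$ for independent $\mu_j\sim\rho$.

By bounded convergence, f is continuous on a compact simplex, so it is bounded and uniformly continuous. By Markov's inequality, it now suffices to construct a random $\rho\in\mathcal P_*$, and $\mu_1,\dots,\mu_K$ that are i.i.d. with law ρ given ρ, such that

$$\mathbb E\|\nu-\mu_1\otimes\dots\otimes\mu_K\|_{\rm TV}=O(R^{-1/2}).\tag{3}$$

Implied constants depend only on q, K and Δ.

*Step 1: the posterior is nearly a product.* By (ii), for $i\notin S$ the entropy $H(s_i\mid G,x,Y,(s_j)_{j\in S})$ depends only on $|S|$. Call it $e_{|S|}$. It lies in $[0,\ln q]$. The relative entropy of a law with respect to the product of its marginals is the sum of the marginal entropies minus the joint entropy. So, by the chain rule,

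$$\mathbb E\,\mathrm{KL}\Big(\nu\,\Big\|\bigotimes_{i>2R}\nu_i\Big)=\frac1R\sum_{j=0}^{K-1}\sum_{T=0}^{R-1}(e_T-e_{T+j})\le\frac{K^2\ln q}{R}.$$

The inequality holds because the inner sum telescopes to at most $j\ln q$. Pinsker's and Jensen's inequalities give $\mathbb E\|\nu-\bigotimes_{i>2R}\nu_i\|_{\rm TV}=O(R^{-1/2})$.

*Step 2: its factors are nearly i.i.d.* Put $r=R+K$, and let $\hat\rho=\frac1r\sum_{i>R}\delta_{\nu_i}$. Permuting the last r entries of x leaves the pinned variables unchanged and permutes the corresponding $\nu_i$. Hence $(\nu_i)_{i>R}$ is exchangeable.

Given $\hat\rho$, the last K of these marginals are therefore K draws without replacement from its r atoms, counted with multiplicity. Couple them with K draws with replacement, $\hat\mu_1,\dots,\hat\mu_K$, so that the two samples differ with probability at most $K^2/r$.

*Step 3: centring.* The mean $\bar\nu$ of $\hat\rho$ satisfies

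$$\bar\nu(\omega)=\mathbb E\Big[\frac1r\sum_{i>R}\mathbf 1\{s_i=\omega\}\ \Big|\ G,x,T,V\Big].$$

By (i), given $(G,x)$, the average inside has mean $1/q$ and variance at most $\Delta/r$. Hence $\mathbb E|\bar\nu(\omega)-1/q|\le\sqrt{\Delta/r}$.

Put $\alpha=1/(q\max_\omega\bar\nu(\omega))\in(0,1]$. Then $\mathbb E(1-\alpha)\le\mathbb E(1/\alpha-1)=O(R^{-1/2})$. The vector $u-\alpha\bar\nu$ is nonnegative and has total mass $1-\alpha$. Thus the affine map

$$\mu\mapsto\alpha\mu+(u-\alpha\bar\nu)$$

sends $\mathcal P(\Omega)$ into itself and sends $\bar\nu$ to u. It moves each point by at most $1-\alpha$ in total variation.

Let ρ and $\mu_j$ be the images of $\hat\rho$ and $\hat\mu_j$ under this map. Then $\rho\in\mathcal P_*$, and $\|\bigotimes_j\hat\mu_j-\bigotimes_j\mu_j\|_{\rm TV}\le K(1-\alpha)$. Together with Steps 1 and 2, this proves (3). ∎

## 4. Proof of Theorem 3 for exact proportions

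Fix a *block* of degrees $d_1,\dots,d_b$ with sum $k\ell$, where ℓ is a positive integer. Let Δ be its maximum and D its empirical law, so that $\ell=b\bar d/k$. Let $M_t$ be the value of M on t copies of the block. We show that

$$\frac{M_t}{t}\to b\inf_{\mathcal P_*}\Phi_D.$$

Note that

$$b\,\Phi_D(\pi)=\sum_{v=1}^bS_{d_v}(\pi)-(k-1)\ell\,C(\pi).\tag{4}$$

Fix a positive multiple R of k, and let t be large. In the random list of $tk\ell$ sockets, use the first 2R as the reservoir. Cut the rest into $m_t=t\ell-2R/k$ checks. Call this network $G_t$, and put $F_t=\mathbb E\tilde I(G_t)$. Only $2R/k$ checks have been deleted from the original model, so (1) and (2) give

$$|F_t-M_t|\le2R\ln q.\tag{5}$$

We always let $t\to\infty$ first, and then $R\to\infty$.

Both bounds use the following observation. Delete the checks in some prescribed positions of the list, and let x consist of the reservoir followed by the freed sockets, each read as its variable. Given the sockets in all other positions, those in x are in uniformly random order. So Lemma 4 applies to the remaining network. It still applies if some of the remaining checks have been replaced by independently sampled arms.

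### 4.1 Upper bound: split the checks

Fix $\pi\in\mathcal P_*$. Define $C_h(\rho,\pi)$ like $C(\pi)$, but with the prior in slot h drawn from ρ. For $\rho\in\mathcal P_*$, the polynomial $z\mapsto C((1-z)\pi+z\rho)$ is concave on $[0,1]$. Its derivative at 0 is $\sum_h(C_h(\rho,\pi)-C(\pi))$. It lies below its tangent at 0, so

$$\sum_{h=1}^kC_h(\rho,\pi)-C(\rho)\ge(k-1)C(\pi).\tag{6}$$

To *split* a check $(v_1,\dots,v_k)$, replace it by k independent π-arms, one at each $v_j$. Split the checks of $G_t$ one at a time, in list order.

Consider one step, and let G be the current network with the check in question deleted. Before the split the network is $G+A$, where A is one check on k ports. After the split it is $G+A'$, where A′ has one π-arm at each port. Since each arm uses a uniform slot,

$$I_A(\rho)=C(\rho),\qquad I_{A'}(\rho)=\sum_{h=1}^kC_h(\rho,\pi).$$

By Lemma 4 and (6), each split increases $\mathbb E\tilde I$ by at least $(k-1)C(\pi)-\varepsilon(R)$, where $\varepsilon=\varepsilon_A+\varepsilon_{A'}$.

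After all $m_t$ splits, the network is a disjoint union of stars. A variable of degree d carries at most d arms. By (1) and (2),

$$F_t+m_t\big[(k-1)C(\pi)-\varepsilon(R)\big]\le t\sum_{v=1}^bS_{d_v}(\pi)+R\ln q.$$

Dividing by t and using (4) and (5), we get $\limsup_t M_t/t\le b\,\Phi_D(\pi)+\ell\,\varepsilon(R)$. Let $R\to\infty$ and take the infimum over π. This gives

$$\limsup_{t\to\infty} M_t/t\le b\inf_{\mathcal P_*}\Phi_D.$$

### 4.2 Lower bound: insert a block

To *insert* a socket into a list, append it, and then swap it with the entry in a uniformly random position, possibly its own. A uniformly ordered list stays uniformly ordered. This is one step of the Fisher–Yates shuffle.

Build $G_{t+1}$ from $G_t$ by inserting the $k\ell$ sockets of a new block. At most $k\ell$ old checks change, and ℓ checks are added. By (1) and (2), $|\tilde I(G_{t+1})-\tilde I(G_t)|$ is bounded by a constant independent of t.

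Call the insertion *good* if the $k\ell$ chosen positions lie in $k\ell$ distinct checks of $G_t$. This event is independent of the old list, and its probability tends to 1 as $t\to\infty$. Its complement therefore contributes $o(1)$ to $F_{t+1}-F_t$.

Condition on a good insertion and on the sequence of checks that are hit. The old list is still uniform, and the reservoir is unchanged. The slots that are hit are independent and uniform, and independent of the old list.

Let G be $G_t$ with the hit checks deleted. This frees $K=k^2\ell$ sockets, and the two networks can be described as follows.

- $G_t=G+A$, where A consists of $k\ell$ disjoint checks on the K ports.
- $G_{t+1}=G+A'$. In A′, each of those checks has had the port in one uniformly random slot replaced by a new variable. The $k\ell$ displaced ports form ℓ further checks.

Thus A′ is a disjoint union of ℓ checks and b stars. The stars have degrees $d_1,\dots,d_b$, and their leaves are ports. For every $\rho\in\mathcal P_*$, by (4),

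$$I_{A'}(\rho)-I_A(\rho)=\sum_{v=1}^bS_{d_v}(\rho)+\ell\,C(\rho)-k\ell\,C(\rho)=b\,\Phi_D(\rho).$$

The laws of A and A′ depend neither on t and R nor on which checks are hit. Lemma 4 therefore gives

$$\liminf_{t\to\infty}\,(F_{t+1}-F_t)\ge b\inf_{\mathcal P_*}\Phi_D-\varepsilon_A(R)-\varepsilon_{A'}(R).$$

Sum the increments, use (5), and let $R\to\infty$. This gives

$$\liminf_{t\to\infty} M_t/t\ge b\inf_{\mathcal P_*}\Phi_D.$$

This bound did not use concavity. ∎

## 5. Proof of Theorem 3 for general degrees

Raising one degree by 1 amounts to inserting one socket. This changes at most one check and completes at most one more. By (1), it changes M by at most $2k\ln q$.

The function M is invariant under permuting the degrees. For two sorted sequences $\mathbf d,\mathbf d'$ of length n, with empirical laws $D_n,D_n'$, we have $\sum_v|d_v-d'_v|=n\operatorname{dist}(D_n,D'_n)$. Hence

$$\frac1n|M(\mathbf d)-M(\mathbf d')|\le2k\ln q\cdot\operatorname{dist}(D_n,D_n').\tag{7}$$

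By (1) again, $0\le S_{d+1}-S_d\le k\ln q$ and $0\le C\le k\ln q$. Summation by parts gives

$$|\Phi_D(\pi)-\Phi_{D'}(\pi)|\le2k\ln q\cdot\operatorname{dist}(D,D')\quad\text{for all }\pi\in\mathcal P_*.\tag{8}$$

Given $\delta>0$, choose a finitely supported law $D'$ with rational weights and positive mean such that $\operatorname{dist}(D,D')<\delta$. It is the empirical law of a finite sequence. Repeating that sequence k times gives a block, of some length b, whose sum is divisible by k.

Let $\mathbf d'$ consist of $\lfloor n/b\rfloor$ copies of this block, padded with zeros. Variables of degree zero contribute no information, so Section 4 gives $M(\mathbf d')/n\to\inf\Phi_{D'}$. By (7) and (8),

$$\limsup_{n\to\infty}\Big|\frac1n\mathbb EM(\mathbf d)-\inf_{\mathcal P_*}\Phi_D\Big|\le4k\delta\ln q.$$

Letting $\delta\to0$ completes the proof of Theorem 3, and hence of Theorem 1 and Corollary 2. ∎

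## 6. Two remarks

**The misprints in [5, Theorem 1.1].** Suppose $J=1-2\,\mathrm{Be}(\eta)$, as printed there. Take $k\ge2$, constant degree $d>2k$, and π uniform on $\{\pm1\}$. Then

$$\mathcal L(\pi)=d\ln2-\frac{k-1}{k}\,d\ln2=\frac dk\ln2.$$

The printed formula would give a mutual information of at most $(1-\frac d{2k})\ln2<0$, which is impossible.

For the coefficient, take all degrees equal to 1. The checks are disjoint, so the limit is $(\ln2+\Lambda(\eta)+\Lambda(1-\eta))/k$. Also $\sup\mathcal L=\ln2$, by Jensen's inequality. This agrees with the coefficient $\bar d/k$ and rules out $\bar d/(2k)$.

**Irregular check degrees.** Theorem 3 requires no symmetry of W, so it also covers finitely many check types in rational proportions. List the types, with repetitions to obtain those proportions. Let type a have arity $k_a$, channel $W_a$, and concave single-check information $C^{(a)}$.

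Bundle one check of each listed type into a single check of arity $k=\sum_ak_a$, with the product channel. Then $C=\sum_aC^{(a)}$ is concave. With probability $k_a/k$, an arm of the bundle is an arm of type a together with disjoint checks of the other listed types. Let $S^{\rm mix}_d$ be the expected information of a star whose arms have independent types with these probabilities. By additivity,

$$S_d=S_d^{\rm mix}+d\sum_a(1-k_a/k)\,C^{(a)}.$$

Theorem 3 then gives the limit

$$\inf_{\pi\in\mathcal P_*}\Big[\mathbb ES_\gamma^{\rm mix}(\pi)-\frac{\bar d}{\sum_ak_a}\sum_a(k_a-1)\,C^{(a)}(\pi)\Big].$$

In particular, this applies to LDGM codes that mix even and odd check degrees.
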